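# Jacobi fields of degenerate nonholonomic systems are determined by a lift of finite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anahory Simoes, Marrero and Martín de Diego proved that the Jacobi fields of a nonholonomic system with Riemannian kinetic energy and linear constraints are the trajectories of its complete lift. We extend this to all regular systems and to variations of every order. We then remove regularity altogether for analytic systems, where the complete lift can have spurious trajectories over every motion. The Jacobi fields of order $r$ are the truncations of the trajectories of the lift of order $\nu r$, with $\nu$ locally uniform and independent of $r$. This holds on the whole time interval along generic motions, and locally on a dense open set of times along every motion. Examples show that analyticity, the exceptional times and the factor $\nu$ are all necessary.

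## 1. Introduction

### Setting

An *interval* is a compact interval of positive length. A *family* on an interval $I$ is a smooth map of $(s,t)\in(-\varepsilon,\varepsilon)\times I$, for some $\varepsilon>0$. We write $O(s^N)$ for $s^N$ times a smooth function.

A *system* $(L,C)$ on a manifold $Q$ consists of a smooth function $L:TQ\to\mathbb R$ and a submanifold $C\subset TQ$ given locally by equations $\varphi(q,v)=0$, with $\varphi_v$ surjective. The *virtual displacements* are the vectors in $\ker\varphi_v$. Locally, let the columns of a matrix $X(q,v)$ be a basis of this kernel. A *trajectory* is a smooth solution of the Lagrange–d'Alembert–Chetaev equations

$$\mathcal E(q,\dot q,\ddot q):=\big(\varphi,\ X^{\top}E\big)=0,\qquad E=\tfrac{d}{dt}L_v-L_q. \tag{1}$$

The system is *regular* if $X^\top L_{vv}X$ is invertible on $C$. When $L_{vv}$ is invertible, this is the regularity condition of [1]. The system is *analytic* if $Q$, $L$ and $C$ are real analytic.

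Let $T^rQ$ be the manifold of $r$-jets at $0$ of curves in $Q$. An *$r$-Jacobi field* on $I$ is a curve
$$t\mapsto j^r_{s=0}\,q(s,t)\in T^rQ,$$
where $q$ is a family on $I$ and every $q(s,\cdot)$ is a trajectory. For $r=1$ this is the definition of a nonholonomic Jacobi field in [1].

Identify $TT^rQ$ with $T^rTQ$, and let $[s^r]$ denote the coefficient of $s^r$. The *lift of order $r$* is the system on $T^rQ$ given by
$$L^{(r)}=[s^r]\,L(q(s),v(s)),\qquad C^{(r)}=T^rC.$$
Such lifts go back to Morimoto [2]. For $r=1$, a kinetic Lagrangian $L_g$ and a distribution $\mathcal D$, this is the complete lift $(L_{g^c},\mathcal D^c)$ of [1].

### Known results

The main theorem of [1] (§3.2 and Appendix D) assumes that $L$ is a Riemannian kinetic energy minus a potential and that $C$ is a distribution. It states that the complete lift is regular, that its vector field is the tangent lift of the original one, and that its trajectories are the Jacobi fields.

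Jóźwikowski [3] identifies the lifted equation with the linearized equation for every Lagrangian on a skew-symmetric algebroid. There, Jacobi fields are *defined* as solutions of the linearized equation. Related lifts are studied in [4] for higher-order perturbations and in [5] for field theories.

These results do not decide which solutions of the linearized equation of a degenerate system come from actual families of motions. The constraint algorithms for degenerate systems [6, 7] work under constant-rank hypotheses. I know of no earlier general answer that avoids such hypotheses.

### New results

The first theorem is elementary and contains the main theorem of [1].

**Theorem A.** *Let $(L,C)$ be a smooth system and $r\ge1$.*

1. *Every $r$-Jacobi field is the truncation of a trajectory of the lift of order $N$, for every $N\ge r$.*
2. *The lift of order $r$ is regular if and only if $(L,C)$ is regular. In that case its flow is the $r$-jet prolongation of the flow of $(L,C)$, and its trajectories are exactly the $r$-Jacobi fields.*

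The main theorem needs no regularity. Let $\pi:T^2Q\to TQ$ be the projection, and let $\Sigma\subset T^2Q$ be the set of 2-jets of trajectories. Call a point of $\Sigma$ *ordinary* if, near it, $\Sigma$ is a submanifold on which $\pi$ has constant rank. For a regular system every point of $\Sigma$ is ordinary.

**Theorem B.** *Let $(L,C)$ be any analytic system. The ordinary points are open and dense in $\Sigma$. Moreover, for each compact $K\subset\pi^{-1}(C)$ there is an integer $\nu\geq 1$ with the following property.*

*Let $r\ge1$. Take any trajectory of the lift of order $\nu r$ on an interval $I$ whose base curve $c$ has its 2-jets in $K$, and let $\xi:I\to T^rQ$ be its truncation. Then:*

1. *$\xi$ is an $r$-Jacobi field near every point of a dense open subset of $I$.*
2. *If the 2-jets of $c$ are ordinary, $\xi$ is an $r$-Jacobi field on all of $I$.*

Theorem A(1) is the converse. Thus, along a motion with ordinary jets, **the Jacobi fields are exactly the first-order parts of the trajectories of a single lifted nonholonomic system**. Along an arbitrary motion the same holds locally, off a nowhere dense set of times.

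Section 6 shows that the form of Theorem B is optimal:

- There is a Lorentzian kinetic system with a linear constraint for which the least sufficient order is exactly $2r$, along every motion.
- The constant $\nu$ is unbounded among such systems on $\mathbb R^4$.
- The theorem fails for $C^\infty$ systems, even if all lifts are used.
- The exceptional times in (1) cannot be removed, even if all lifts are used.
- The families cannot in general be chosen analytic.

The proof does not give an explicit value of $\nu$.

### Method

The core is an approximation theorem for arbitrary analytic implicit differential equations (Theorem C in §4). It is modelled on Greenberg's theorem for polynomial equations over Henselian discrete valuation rings [8]; see the survey [9]. An analogue for differential polynomials over valued differential fields is due to Guzy [10]. In that setting the solutions are elements of the field, such as formal series. Here the equations are analytic and the solutions must be real smooth families.

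We combine Greenberg's Noetherian induction with an algebraic form of the constraint algorithm. This reduces the problem to a singularly perturbed equation with no hypothesis on its linear part. We solve that equation in §3, adapting the classical Newton polygon and Turrittin methods (see [11]) to smooth coefficients.

## 2. The lifted equations

**Lemma 1.** *The curve $t\mapsto j^r_{s=0}q(s,t)$ is a trajectory of the lift of order $r$ if and only if $\mathcal E(q,q_t,q_{tt})=O(s^{r+1})$.*

*Proof.* Let $A=\mathbb R[s]/(s^{r+1})$. Write coordinates on $TT^rQ$ as vectors $q=\sum q_js^j$ and $v=\sum v_js^j$ over $A$. The chain rule gives
$$\partial L^{(r)}/\partial q_j=[s^{r-j}]L_q,\qquad \partial L^{(r)}/\partial v_j=[s^{r-j}]L_v .$$
So the Euler–Lagrange covector of $L^{(r)}$ takes the value $[s^r](h^\top E)$ on $h=\sum h_js^j$.

The lifted constraint is $\varphi=0$ in $A$. Its velocity derivative is $h\mapsto\varphi_vh$, which is surjective. Its kernel consists of the vectors $h=X\eta$, with $\eta$ an arbitrary vector over $A$. The lifted equations are therefore $\varphi=0$ in $A$ and $[s^r](\eta^\top X^\top E)=0$ for all $\eta$.

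The pairing $(a,b)\mapsto[s^r](ab)$ on $A$ is nondegenerate. Hence the last condition says that $X^\top E=0$ in $A$. ∎

**Proof of Theorem A.** For (1), apply Lemma 1 to the $N$-jet of the family.

For (2), the Hessian of $L^{(r)}$ on virtual displacements is
$$(\eta,\eta')\mapsto[s^r](\eta^\top X^\top L_{vv}X\eta').$$
It is nondegenerate exactly when $X^\top L_{vv}X$ is invertible over $A$, that is, invertible at $s=0$.

For a regular system, the equations $X^\top E=0$ and $\frac d{dt}\varphi=0$ determine $\ddot q$ uniquely and smoothly. So the trajectories are given by a local flow $\phi_t$ on $C$.

Now take a trajectory of the lift on $I$ and a time $t_0\in I$. Represent its velocity at $t_0$ by a curve $\gamma(s)$ in $C$. Since $I$ is compact, $\phi_{t-t_0}(\gamma(s))$ is defined on $I$ for small $s$. By Lemma 1, its $r$-jet gives a trajectory of the lift with the same initial velocity. The two coincide because the lift is regular. ∎

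## 3. A singularly perturbed equation

**Proposition 2.** *Let $k\ge1$. Let $f(s,t,u)\in\mathbb R^d$ be smooth for $t\in I$ and $(s,u)$ near $0\in\mathbb R\times\mathbb R^d$. If $f(s,t,0)=O(s^{2dk+1})$, then on some subinterval there is a family $u$ with*
$$s^ku_t=f(s,t,u),\qquad u(0,t)=0.$$

To *shrink* means to replace the current interval $J$ by a subinterval. Each proof shrinks only finitely many times.

Let $\mathcal F=C^\infty(J,\mathbb C)((s^{1/m}))$, with the derivation $\partial=\partial_t$. We also allow ourselves to replace $m$ by a multiple finitely many times.

After shrinking, any given $a\in\mathcal F$ is either zero or has a nowhere vanishing leading coefficient $\operatorname{lc}(a)$. In the second case $a$ is invertible. Both properties survive further shrinking. We normalize in this way each of the finitely many series whose leading term we use. We write $v(a)$ for the leading exponent, with $v(0)=\infty$.

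In particular Gaussian elimination works. After shrinking, any $d+1$ vectors in $\mathcal F^d$ satisfy a nontrivial linear relation whose nonzero coefficients are invertible. The same holds over $C^\infty(J,\mathbb R)((s))$.

### 3.1 Linear theory

**Lemma 3.** *After shrinking and enlarging $m$, every monic $P\in\mathcal F[\partial]$ of positive order is a product of factors $\partial-\lambda$ with $\lambda\in\mathcal F$.*

*Proof.* It suffices to find one right factor. Write $P=\sum a_j\partial^j$. If $a_0=0$, take $\lambda=0$. Otherwise put
$$\gamma=\max_{j\ge1}\frac{v(a_0)-v(a_j)}{j},$$
and let $e$ be the largest $j$ attaining the maximum.

*Case $\gamma\ge0$.* The minimum of the $v(a_j)$ is attained at some $j\ge1$. So $P$ is a power of $s$ times $P_0+s^{1/m}P_1+\cdots$, where $P_0$ has positive order and nowhere vanishing top coefficient.

Choose a solution of $P_0u_0=0$ that is nowhere zero after shrinking. Since $P_0$ is surjective on $C^\infty(J,\mathbb C)$, we can solve recursively for $u=u_0+s^{1/m}u_1+\cdots$ with $Pu=0$. Right division of $P$ by $\partial-u_t/u$ then leaves remainder zero.

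*Case $\gamma<0$.* Give $a\partial^j$ the weight $v(a)+j\gamma$. The least weight in $P$ is $w=v(a_0)$. The terms of weight $w$ define the polynomial
$$\chi(Y)=\sum_{v(a_j)+j\gamma=w}\operatorname{lc}(a_j)\,Y^j .$$
It has degree $e$, and its top and constant coefficients vanish nowhere.

Choose a time and a root of $\chi$ whose multiplicity $e'$ is least among all roots at all times in $J$. By minimality, this root does not split at nearby times. After shrinking, it gives a root $b(t)$ of constant multiplicity $e'$. This root is smooth, being a simple root of $\partial_Y^{e'-1}\chi$.

Enlarge $m$ if necessary so that $\gamma\in\frac1m\mathbb Z$. Apply the automorphism $\partial\mapsto\partial+bs^\gamma$ of $\mathcal F[\partial]$. It turns $P$ into a monic operator $\tilde P=\sum\tilde a_j\partial^j$, and it suffices to find a first-order right factor of $\tilde P$.

Commuting $\partial$ past a coefficient produces an error whose weight is larger by at least $-\gamma>0$. So all terms of $\tilde P$ have weight at least $w$, and those of weight $w$ give the polynomial $\chi(Y+b)$. In particular,
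$$v(\tilde a_0)>w=v(\tilde a_{e'})+e'\gamma .$$
If $\tilde a_0=0$ we are done. Otherwise the new slope satisfies $\tilde\gamma>\gamma$. For $j>e'$,
$$v(\tilde a_j)+j\tilde\gamma>w+e'(\tilde\gamma-\gamma)=v(\tilde a_{e'})+e'\tilde\gamma\ge v(\tilde a_0).$$
Hence $\tilde e\le e'\le e$.

If $\tilde e=e$, then $\chi$ is a multiple of $(Y-b)^e$ with $b$ nowhere zero, so its linear term is nonzero. Then $\gamma=v(a_0)-v(a_1)$, and $m$ did not need enlarging.

Repeat this step. Eventually $e$ and $m$ are constant, while $\gamma$ increases strictly in $\frac1m\mathbb Z$. After finitely many steps we reach $a_0=0$ or $\gamma\ge0$. ∎

Call a smooth map from $(0,\varepsilon)$ to a Banach space *moderate* if it and each of its derivatives is bounded by some power of $1/s$ as $s\to0$. Call it *flat* if it and each of its derivatives decays faster than every power of $s$. Products of moderate maps are moderate. So is the inverse of a moderate operator, provided the inverse is uniformly bounded.

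**Lemma 4.** *Let $B(s,t)$ be a real $d\times d$ matrix such that $s^kB$ is smooth. After shrinking, there is a moderate family of bounded operators $\mathcal T_s$ on $C^0(J,\mathbb R^d)$, $0<s<\varepsilon$, with values in $C^1$, such that $(\partial-B)\mathcal T_s=\mathrm{id}$.*

*Proof.* Let $\hat B$ be the formal expansion of $B$, and let $\nabla=\partial-\hat B$ act on $\mathcal F^d$. Let $e_1$ be the first basis vector. A linear relation among $e_1,\nabla e_1,\dots,\nabla^de_1$ gives a monic $P$ of positive order with $P(\nabla)e_1=0$.

Factor $P$ by Lemma 3 and apply the factors to $e_1$ one at a time. The last nonzero vector $u$ obtained satisfies $\nabla u=\lambda u$ for some $\lambda$. One component of $u$ is invertible, so $u$ extends to a basis. Induction on the quotient gives $\hat G\in GL_d(\mathcal F)$ with
$$\hat G^{-1}\nabla\hat G=\partial-\hat\Lambda,\qquad \hat\Lambda\text{ upper triangular}.$$

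By Borel's lemma, choose $G$ and an upper triangular $\Lambda$ with these expansions. Each is a power of $s$ times a smooth function of $(s^{1/m},t)$. After normalizing $\det\hat G$, the inverse $G^{-1}$ exists for small $s>0$ and has the same form. Thus
$$G^{-1}(\partial-B)G=\partial-\Lambda-Z,\qquad Z\text{ flat}.$$

Let $\lambda$ be a diagonal entry of $\Lambda$. After normalizing the expansion of $\operatorname{Re}\lambda$, this function is either flat or of constant sign for small $s$. So it is bounded above or bounded below. Let $t_*$ be the left endpoint of $J$ if it is bounded above, and the right endpoint otherwise. Then
$$h\mapsto\int_{t_*}^t\exp\Big(\int_\tau^t\lambda\Big)h(\tau)\,d\tau$$
is a right inverse of $\partial-\lambda$. Its kernel is uniformly bounded, and each $s$-derivative of the kernel is bounded by a power of $1/s$.

Back substitution now gives a moderate right inverse $\mathcal S$ of $\partial-\Lambda$. For small $s$ we have $\|Z\mathcal S\|\le\frac12$. Since $B$ is real, we may take
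$$\mathcal T_sh=\operatorname{Re}\big(G\mathcal S(1-Z\mathcal S)^{-1}G^{-1}h\big).\qquad∎$$

### 3.2 Proof of Proposition 2

**Step 1: the formal linear equation.** Put $\mathcal R=C^\infty(J,\mathbb R)[[s]]$ and $\delta=s^k\partial$. Write the Taylor series of $f$ in $(s,u)$ as $f_0+Au+\Theta(u)$, with $\Theta$ of order at least two in $u$. Set $\mathcal L=\delta-A$. We claim that, after shrinking,
$$s^{dk}\mathcal R^d\subset\mathcal L(\mathcal R^d). \tag{2}$$

Let $b_0$ be a standard basis vector and $b_j=\mathcal L^jb_0$. Choose a relation $\sum_{j=0}^dc_jb_j=0$ with $\min_j v(c_j)=0$.

For $\psi\in\mathcal R$ we have $\mathcal L(\psi b_j)=(\delta\psi)b_j+\psi b_{j+1}$. Hence $\psi b_j\equiv((-\delta)^j\psi)\,b_0$ modulo $\mathcal L(\mathcal R^d)$. Multiplying the relation by $\psi$ gives
$$(P\psi)\,b_0\in\mathcal L(\mathcal R^d),\qquad P\psi:=\sum_j(-\delta)^j(c_j\psi).$$

Now $P=s^\ell(P_0+sP_1+\cdots)$, where $\ell=\min_j(kj+v(c_j))\le dk$. The operator $P_0$, possibly of order zero, has nowhere vanishing top coefficient. It is therefore surjective on $C^\infty(J)$, and recursion gives $P\mathcal R=s^\ell\mathcal R$. Doing this for each basis vector proves (2).

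**Step 2: a formal solution.** Suppose $u\in s^{dk+1}\mathcal R^d$ has residual
$$f_0+\Theta(u)-\mathcal Lu\in s^j\mathcal R^d,\qquad j\ge2dk+1.$$
By hypothesis this holds for $u=0$ and $j=2dk+1$.

By (2), the residual equals $\mathcal L\eta$ for some $\eta\in s^{j-dk}\mathcal R^d$. The residual of $u+\eta$ is $\Theta(u+\eta)-\Theta(u)$, which lies in $s^{j+1}\mathcal R^d$. Iteration gives a formal solution, with no further shrinking.

By Borel's lemma there is a family $\tilde u$ with $\tilde u(0,t)=0$ such that
$$R=f(s,t,\tilde u)-s^k\tilde u_t$$
vanishes to infinite order at $s=0$.

**Step 3: an exact solution for $s>0$.** Apply Lemma 4 to $B=s^{-k}f_u(s,t,\tilde u)$. Put
$$\Theta_s(w)=f(s,t,\tilde u+w)-f(s,t,\tilde u)-f_u(s,t,\tilde u)w .$$
Then $\tilde u+w$ is an exact solution whenever
$$w=\Phi(s,w):=s^{-k}\mathcal T_s\big(R+\Theta_s(w)\big)\quad\text{in }C^0(J,\mathbb R^d).$$

Choose $b\geq 0$ with $\|s^{-k}\mathcal T_s\|\le s^{-b}$ for small $s$. On the ball $\|w\|\le s^{b+1}$ we have $\|D_w\Phi\|\le\mathrm{const}\cdot s\le\frac12$. Also $\Phi(s,0)$ is flat. So $\Phi(s,\cdot)$ has a unique fixed point $w(s)$ in this ball, and $\|w(s)\|\le2\|\Phi(s,0)\|$ decays faster than every power of $s$.

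By the implicit function theorem, $w$ is smooth in $s>0$. Each derivative of $\Phi$ is bounded on the ball by a power of $1/s$, and $\|(1-D_w\Phi)^{-1}\|\le2$. Repeated differentiation of $w=\Phi(s,w)$ therefore shows that $w$ is moderate.

Taylor's formula gives
$$\|w'(s)\|\le h^{-1}\big(\|w(s+h)\|+\|w(s)\|\big)+h\sup_{[s,s+h]}\|w''\| .$$
Taking $h=s^M$ with $M$ arbitrarily large shows that $w'$ also decays faster than every power of $s$. By induction, $w$ is flat in $C^0$. The equation
$$s^kw_t=f(s,t,\tilde u+w)-f(s,t,\tilde u)+R$$
then shows inductively that $w$ is smooth and flat with values in every $C^j(J,\mathbb R^d)$.

**Step 4: gluing.** Repeat Step 3 with $s$ replaced by $-s$, shrinking again. The two flat corrections, extended by zero at $s=0$, form a smooth function $w$. Then $u=\tilde u+w$ is the required family. ∎

## 4. Approximation for analytic implicit equations

Let $\mathcal O$ be the Noetherian ring of real analytic germs at a point $z_0$ of $\mathbb R^d\times\mathbb R^d$. We use coordinates $(x,p)$ and write $\pi(x,p)=x$. The *jet* of a curve or family $x$ is $z=(x,x_t)$.

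**Theorem C.** *For every finite tuple $F$ in $\mathcal O$ there are an open neighbourhood $U$ of $z_0$ and an integer $\nu\geq1$ with the following properties.*

**(a)** *Let $N\ge1$, and let $x$ be a family on an interval with $z(0,t)\in U$ and $F(z)=O(s^{\nu N})$. Then on some subinterval there is a family $y$ with*
$$F(y,y_t)=0,\qquad y-x=O(s^N).$$

**(b)** *There are finitely many submanifolds $M_i\subset U$, on each of which $\pi$ has constant rank. Every point of $M_i$ is a jet of a solution of $F(x,\dot x)=0$. Every solution with jets in $U$ has its jet in $\bigcup M_i$ at some time.*

We use the Jacobian criterion for convergent power series in characteristic zero (see [12, §30]):

> If $\mathfrak p\subset\mathcal O$ is a prime of height $m$, there are $g_1,\dots,g_m\in\mathfrak p$ that generate $\mathfrak p\mathcal O_{\mathfrak p}$ and whose Jacobian matrix has rank $m$ over the fraction field of $\mathcal O/\mathfrak p$.

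We also use an elementary fact. If a smooth function of $(s,t)$ is not $O(s^k)$, then after shrinking it equals $s^h$ times a nowhere vanishing function, for some $h<k$.

*Proof.* Properties (a) and (b) persist when $U$ is decreased or $\nu$ is increased. The truth of the theorem depends only on the ideal generated by $F$. Call an ideal *good* if the theorem holds for it. The unit ideal is good, vacuously.

Suppose some ideal is not good, and let $\mathfrak p=(F)$ be maximal among such ideals. We show that $\mathfrak p$ is good. Throughout, $U$ is small enough for the finitely many identities between germs used below to hold on it.

**Step 1: $\mathfrak p$ is prime.** Suppose $f_1f_2\in\mathfrak p$ with $f_1,f_2\notin\mathfrak p$. Both ideals $\mathfrak p+(f_i)$ are good, say with constant $\nu_1$.

If $F(z)=O(s^{2\nu_1N})$, then $f_1(z)f_2(z)=O(s^{2\nu_1N})$. After shrinking, one of the $f_i(z)$ is $O(s^{\nu_1N})$. This gives (a) for $\mathfrak p$.

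Likewise, an exact solution annihilates one of the $f_i$ on a subinterval. The submanifolds for the two ideals together give (b). So $\mathfrak p$ would be good, a contradiction.

Let $\mathbb K$ be the fraction field of $\mathcal O/\mathfrak p$. Choose $g=(g_1,\dots,g_m)$ by the Jacobian criterion, and choose $H_0\notin\mathfrak p$ with $H_0\mathfrak p\subset(g)$. Let $e$ be the rank of $g_p$ over $\mathbb K$.

**Step 2: $\mathfrak p$ contains its hidden constraints.** Let $\mathfrak b$ be generated by $\mathfrak p$ and the $(e+1)$-minors of the $m\times(d+1)$ matrix $(g_p\mid g_xp)$.

Suppose $F(z)=O(s^j)$. Differentiating $g(z)=O(s^j)$ in $t$ gives
$$g_x(z)x_t=-g_p(z)x_{tt}+O(s^j).$$
The $(e+1)$-minors of $g_p$ lie in $\mathfrak p$. By multilinearity, all generators of $\mathfrak b$ are therefore $O(s^j)$ along $z$. In the same way, exact solutions of $\mathfrak p$ solve $\mathfrak b$.

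So if $\mathfrak b$ were good, $\mathfrak p$ would be good. By maximality, $\mathfrak b=\mathfrak p$.

**Step 3: the nonsingular part.** Choose $e$ columns of $g_p$ that are independent over $\mathbb K$, and complete them to a basis of $\mathbb K^m$ with columns of $g_x$. Denote the corresponding variables by $w=(x_S,p_{S'})$, where $S,S'\subset\{1,\dots,d\}$. Put
$$\Delta=\det g_w,\qquad H=H_0\Delta\notin\mathfrak p,\qquad M=\{g=0,\ H\ne0\}\cap U .$$

Then $M$ is a submanifold on which $F=0$. By Step 2, at each point of $M$ the $e$ columns of $g_{p_{S'}}$ span the image of $g_p$, and this image contains $g_xp$. The kernel of $d\pi$ on $TM$ is $\ker g_p$, so $\pi$ has constant rank on $M$. Moreover:

> $(*)$ If $(y(t),p(t))$ is a curve in $M$ with $\dot y_i=p_i$ for all $i\notin S$, then $\dot y=p$.

Indeed, $g_x\dot y+g_p\dot p=0$. So the vector $g_{x_S}(\dot y-p)_S=g_x(\dot y-p)$ lies in the image of $g_{p_{S'}}$. Since $g_w$ is invertible, $(\dot y-p)_S=0$.

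A solution passes through every point of $M$. To construct it, keep $p_i$ constant for $i\notin S'$, solve $g=0$ locally for $w$, integrate $\dot y_i=p_i$ for $i\notin S$, and apply $(*)$.

The ideal $\mathfrak p+(H)$ is good, say with constant $\nu_1$. A solution of $\mathfrak p$ either meets $M$ or solves $\mathfrak p+(H)$. This proves (b) for $\mathfrak p$.

**Step 4: approximation.** Set $\nu=(2d+2)\nu_1$ and $k=\nu_1N$. Suppose that $F(z)=O(s^{(2d+2)k})$.

If $H(z)=O(s^k)$, apply (a) for $\mathfrak p+(H)$. Otherwise, after shrinking, each of $H(z)$ and $\Delta(z)$ is a nowhere vanishing function times a power of $s$ with exponent less than $k$. By Cramer's rule,
$$\Gamma=s^kg_w(z)^{-1}$$
extends smoothly to $s=0$ and vanishes there.

We look for a point
$$\zeta=z+s^{2k}u+s^k\omega,$$
where $u$ occupies the coordinates $x_i$ with $i\notin S$, and $\omega$ occupies the coordinates $w$. Taylor's formula gives
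$$g(\zeta)=g(z)+s^kg_w(z)\omega+s^{2k}R(s,t,u,\omega),$$
with $R$ smooth and $R(s,t,0,0)=0$. For $s\ne0$, the equation $g(\zeta)=0$ is thus equivalent to
$$\omega+\Gamma\,\big(s^{-2k}g(z)+R(s,t,u,\omega)\big)=0. \tag{3}$$

Equation (3) is smooth across $s=0$, where it reads $\omega=0$. The implicit function theorem gives a smooth solution $\omega(s,t,u)$ for small $(s,u)$. At $u=0$, equation (3) gives
$$|\omega|\le\mathrm{const}\cdot|s|\,(|s|^{2dk}+|\omega|).$$
Hence $\omega(s,t,0)=O(s^{2dk+1})$.

Also $H(\zeta)=H(z)+O(s^k)$ is nonzero for small $s\ne0$. So $\zeta\in M$ for these $s$.

Write $\zeta=(y,p)$, and now let $u$ depend on $(s,t)$. The conditions $\partial_ty_i=p_i$ for $i\notin S$ become
$$s^k\partial_tu_i=f_i(s,t,u),\qquad i\notin S .$$
Here $f_i$ is the $p_i$-component of $\omega$ if $i\in S'$, and $f_i=0$ otherwise.

This system has at most $d$ unknowns, and $f(s,t,0)=O(s^{2dk+1})$. Proposition 2 solves it on a subinterval. If there are no unknowns, there is nothing to solve.

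By $(*)$ we get $y_t=p$, and so $F(y,y_t)=0$, for small $s\ne0$. By continuity this also holds at $s=0$. Finally, $y-x=O(s^k)$ and $k\ge N$. This proves (a).

So $\mathfrak p$ is good, a contradiction. ∎

## 5. Proof of Theorem B

In a chart, put $x=(q,v)$ and $p=(p',p'')$. Identify 2-jets with the points where $p'=v$. Near each point of $\pi^{-1}(C)$, equation (1) becomes the analytic first-order equation
$$F(x,p)=\big(p'-v,\ \mathcal E(q,v,p'')\big)=0 .$$

### Ordinary points are open and dense

Openness is clear from the definition. For density, take $U$ and the $M_i$ from Theorem C. Applying (b) to arbitrarily short pieces of trajectories gives
$$\bigcup M_i\subset\Sigma\cap U\subset\bigcup\overline{M_i}.$$

Let $V$ be a nonempty relatively open subset of $\Sigma\cap U$. It is covered by the finitely many closed sets $\overline{M_i}$, so some nonempty relatively open $V'\subset V$ lies in a single $\overline{M_i}$. Then $V'$ contains a point of $M_i$. Since $M_i$ is locally closed, $\Sigma$ coincides with $M_i$ near that point. That point is ordinary.

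### Part (1)

Cover $K$ by finitely many neighbourhoods from Theorem C. Let $\nu_0$ be the largest of their constants, and put $\nu=2\nu_0$.

Any subinterval of $I$ contains a smaller one on which the 2-jets of $c$ stay in one of these neighbourhoods. There, represent the lifted trajectory by a family $q$, and put $x=(q,q_t)$. By Lemma 1,
$$F(x,x_t)=O(s^{\nu r+1}),\qquad \nu r+1\ge\nu_0(r+1).$$
Apply Theorem C(a) with $N=r+1$. On a further subinterval it gives a family of trajectories with $r$-jet $\xi$. The interiors of all these subintervals form a dense open subset of $I$.

### Part (2)

Embed $Q$ smoothly in a Euclidean space. We can then use $x=(q,\dot q)$ and $p=\dot x$ globally. Using a tubular retraction onto $Q$, represent $\xi$ by a family $q$ in $Q$ on all of $I$. Put $x=(q,q_t)$ and $z=(x,x_t)$.

We first construct a retraction onto $\Sigma$. An ordinary point has a neighbourhood $\Sigma_0$ in $\Sigma$ which $\pi$ maps submersively onto a submanifold $B$. Each $(b,p)\in\Sigma_0$ is a jet of a trajectory whose nearby jets also lie in $\Sigma_0$. Hence
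$$p\in T_bB\qquad\text{for all }(b,p)\in\Sigma_0. \tag{4}$$

For $(y,p)$ near the ordinary point, define $\rho=(\rho_1,\rho_2)$ as follows:

- $\rho_1(y,p)$ is the point $b$ of $B$ nearest to $y$.
- $\rho_2(y,p)$ is the point nearest to $p$ in the fibre $\{\tilde p:(b,\tilde p)\in\Sigma_0\}$.

This is a smooth local retraction onto $\Sigma$. Since submersions are open, its germ at a point of $\Sigma$ depends only on the germ of $\Sigma$ there. The local retractions therefore glue on a neighbourhood of the compact set $z(0,I)$.

Wherever $\xi$ is an $r$-Jacobi field, $z$ agrees modulo $s^{r+1}$ with a family in $\Sigma$. By part (1), the $s$-derivatives of $\rho(z)-z$ of order at most $r$ vanish at $s=0$ for a dense set of $t$. By continuity,
$$\rho(z)-z=O(s^{r+1})\quad\text{on }I. \tag{5}$$

Fix $t_0\in I$ and solve the ordinary differential equation
$$y_t=\rho_2(y,x_t(s,t)),\qquad y(s,t_0)=\rho_1(z(s,t_0)).$$
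For $s=0$ the solution is $x(0,\cdot)$. So for small $s$ the solution exists on all of $I$ and is smooth in $(s,t)$. By (5) and Gronwall's inequality, $y-x=O(s^{r+1})$.

Fix a small $s$, and consider the set of times at which $\rho_1(y,x_t)=y$. It is closed and contains $t_0$. It is also open: locally the condition says that $y\in B$, and by (4) the vector field $\rho_2(\cdot,x_t)$ is tangent to $B$. So this set is all of $I$.

Therefore $(y,y_t)=\rho(y,x_t)\in\Sigma$ throughout. This means that $y=(\tilde q,\tilde q_t)$, where $\tilde q$ satisfies (1). The family $\tilde q$ has $r$-jet $\xi$. ∎

## 6. Sharpness

### Example 1: Lorentzian kinetic systems

On $\mathbb R^4$ with coordinates $(x,y,z,w)$, impose the constraint $\dot z=y\dot x$ of the nonholonomic particle. For a function $\psi$, take
$$L=\dot w(\dot z-y\dot x)+\tfrac12a\,(\dot x^2+\dot y^2),\qquad a=e^{w\psi(x)} .$$
This is the kinetic energy of a Lorentzian metric.

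The virtual displacements are spanned by $\partial_w$, $\partial_y$ and $\partial_x+y\partial_z$. With $\zeta=\dot x+i\dot y$, equations (1) are equivalent to
$$\dot z=y\dot x,\qquad\psi(x)|\zeta|^2=0,\qquad\tfrac d{dt}(a\zeta)+i\dot w\zeta=\tfrac12a_x|\zeta|^2 . \tag{6}$$
By Lemma 1, the lift of order $N$ is given by (6) modulo $s^{N+1}$.

**(a) The order $2r$ can be necessary along every motion.** Take $\psi=1$. The trajectories are the curves with $x,y,z$ constant and $w$ arbitrary. All their 2-jets are ordinary.

In the lift of order $2r$, the condition $|\zeta|^2=O(s^{2r+1})$ forces $\zeta$ and $\dot z$ to be $O(s^{r+1})$. So the truncation is an $r$-Jacobi field.

The order $2r-1$ does not suffice. Over any trajectory, choose a nonzero solution of the linear equation $\frac d{dt}(e^w\zeta_r)+i\dot w\zeta_r=0$. Put $\zeta=s^r\zeta_r$, keep $w$ unchanged, and integrate to obtain $x,y,z$. This solves (6) modulo $s^{2r}$, but its truncation is an $r$-Jacobi field on no interval.

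For $r=1$, this shows that the conclusion of the theorem of [1] fails along every motion of this system.

**(b) The constant $\nu$ is unbounded.** Take $\psi=x^m$ with $m\ge1$. Every trajectory satisfies $x^m\dot x^2=0$, so $x$ is constant. Thus $t\,\partial_x$, along the constant trajectory at the origin, is a Jacobi field on no interval.

However, the family $x=st$, $y=z=w=0$ solves (6) modulo $s^{m+2}$. Hence $\nu\ge m+2$.

**(c) Analyticity is necessary.** Take $\psi=e^{-1/x^2}$, with $\psi(0)=0$. Again $x$ is constant on trajectories. The family in (b) now solves every lift, while $t\,\partial_x$ is a Jacobi field on no interval.

### Example 2: exceptional times occur

On $\mathbb R^6$ with coordinates $(\tau,\sigma,x,y,\lambda,\mu)$, take the constraints $\dot\tau=\dot\sigma=1$ and
$$L=\lambda(\tau^3\dot x-2x)+\mu(\sigma y-x).$$
Besides the constraints, the equations are $\tau^3\dot x=2x$ and $\sigma y=x$, together with two equations that hold when $\lambda=\mu=0$.

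Let $\theta(t)=e^{-1/t^2}$, with $\theta(0)=0$. The formal family
$$\tau=t,\qquad\sigma=t-s,\qquad x=s\,\theta(t),\qquad y=\sum_{j\ge1}s^j\,\frac{\theta(t)}{t^j},\qquad\lambda=\mu=0$$
has smooth coefficients and solves every lift.

Suppose its first-order part came from a family of trajectories on an interval $[-\eta,\eta]$. That family would have $\tau=t+O(s^2)$ and $\sigma=t-s+O(s^2)$. For small $s>0$, there is then a time $t_s\in(0,\eta)$ with $\sigma=0$ and $\tau>0$. At that time $x=\sigma y=0$.

The linear equation $\tau^3\dot x=2x$ is nonsingular on $[t_s,\eta]$, so $x(s,\eta)=0$. This contradicts $\partial_sx(0,\eta)=\theta(\eta)\ne0$. Hence $t=0$ must be excluded in Theorem B(1), whatever order of lift is used.

### Example 3: the families need not be analytic

On $\mathbb R^4$ with coordinates $(\tau,\epsilon,x,\lambda)$, take the constraints $\dot\tau=1$, $\dot\epsilon=0$ and
$$L=\lambda\big(\tau(\epsilon\dot x-x)+1\big).$$
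On $[1,2]$, the formal family
$$\tau=t,\qquad\epsilon=s,\qquad\lambda=0,\qquad x=\sum_{j\ge0}(-1)^j\,j!\,s^j\,t^{-j-1}$$
solves every lift. By Theorem B, its first-order part is a Jacobi field on some subinterval.

Suppose an analytic family realized this field. Then $(\epsilon,\tau)$ would be analytic local coordinates on the $(s,t)$-plane, and $x$ would be an analytic solution of $\epsilon x_\tau=x-1/\tau$. Its Taylor series in $\epsilon$ would be $\sum(-1)^jj!\,\epsilon^j\tau^{-j-1}$, which diverges. So no analytic family realizes this Jacobi field.
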